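\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,enumerate,bm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\def\X{{\bm{X}}}
\def\Y{{\bm{Y}}}
\def\y{{\bm{y}}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}

\begin{document}

\title{Support Recovery with Linear and Nonlinear Observations:\\ A Short Proof of the Sample Complexity Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aksoylar, Atia and Saligrama gave a mutual information formula for the number of samples needed to find $K$ relevant variables among $N$, when $K$ is fixed and the observation model depends on a latent parameter. We give a short proof of their sufficiency theorem. Each candidate set is scored by the best likelihood that any channel can give it. One inequality controls the wrong sets, the law of large numbers controls the true set, and quantization reduces general alphabets to finite ones. No assumption on the prior or on densities is needed. The theorem is stated with an error tolerance $\varepsilon$, and we prove its vanishing-error case $\varepsilon=0$ as stated. For every $0<\varepsilon<1$ we show that the original statement is false, and we prove the corrected statement, with a matching converse.
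\end{abstract}

\section{Introduction}

This paper concerns the number of samples needed to decide which of $N$ independent and identically distributed (IID) variables $X_1,\ldots,X_N$ influence an outcome $Y$. An unknown set $S$ of $K$ indices and a latent parameter $\beta$ are drawn once, after which every sample obeys
\begin{equation}
P(Y\mid X,\beta,S)=P(Y\mid X_S,\beta).
\end{equation}
A decoder sees $T$ samples of $(X,Y)$ and must output $S$. In linear regression $\beta$ is the vector of nonzero coefficients. In group testing it may be an unknown noise level.

Number the relevant variables $1,\ldots,K$. For a proper subset $A$ of them, let $I_A(b)$ be the information that the remaining relevant variables carry about $Y$, given those in $A$ and given $\beta=b$. Let $I_{A,\varepsilon}$ be the $\varepsilon$-quantile of $I_A(\beta)$. The main result of Aksoylar, Atia and Saligrama \cite[Theorem V.1]{AAS} asserts that, for any $\delta>0$, the condition
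\begin{equation}\label{eq:AAS}
T>(1+\delta)\max_{A}\frac{\log\binom{N-K}{K-|A|}}{I_{A,\varepsilon}}
\end{equation}
makes the error probability at most $\varepsilon$ in the limit $N\to\infty$ followed by $K\to\infty$. For $\varepsilon=0$ this says that the worst case over $\beta$ governs the sample complexity.

Our proof is organized around the quantity
\begin{equation}\label{eq:tau}
\tau(b)=\max_{A}\frac{K-|A|}{I_A(b)}.
\end{equation}
The numerator is the exponent of $N$ in the number of candidate sets that overlap $S$ exactly in $A$. The denominator is the rate at which a sample eliminates them. We show that with $T\sim c\log N$ samples the optimal error probability tends to $\Pr[\tau(\beta)>c]$, provided that $\Pr[\tau(\beta)=c]=0$. The sufficiency half consists of Lemma~\ref{lem:finite} and the paragraph that follows its proof.

\section{Related Work and Summary of Contributions}

\subsection{Linear Model}

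Jin, Kim and Rao \cite{JKR} found the threshold \eqref{eq:tau} for Gaussian linear regression. For bounded random coefficients they proved the upper bound $\Pr[\tau(\beta)\ge c]$ on the limiting error probability \cite[Theorem 5]{JKR}. We obtain this outage bound for every model considered in \cite{AAS}.

\subsection{Nonlinear Models \& Mixed Channels}

\noindent\textbf{Error exponents:}
The proof in \cite{AAS} continues the work of \cite{Mal78,AS} on group testing. It applies Gallager's bound to the likelihood averaged over $\beta$ and removes the average at the cost of a R\'enyi entropy. It then passes to the limit in quantized error exponents and expands the exponent to second order.

\noindent\textbf{Information densities:}
The simplest earlier approach to the general model that we know is that of Scarlett and Cevher \cite{SC}, who also describe the error probability as an outage probability. Their decoder runs $2^K-1$ threshold tests on ratios of likelihoods averaged over $\beta$. After the tests are analyzed, both the numerator and the denominator of each ratio must be compared with their values at the realized $\beta$. The numerator leaves a remainder, $P_0(\gamma)$ in \cite[Theorem 1]{SC}, which needs a further argument depending on the model. The recent treatment of mixed multiple-access channels by Han and Yagi has the same structure, with separate arguments for countable, Gaussian and finite-alphabet families \cite[Lemma 2 and Remark 4]{HY}.

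\noindent\textbf{Universal decoding:}
The decoder we use is not new. It maximizes empirical mutual information, a rule due to Goppa \cite{Goppa} that is usually analyzed by estimating the probabilities of type classes \cite{CK}. Malyutov and Sadaka \cite{MS} applied this rule to screening experiments with unknown noise; we cite that work from memory, and refer to \cite{Mal13} for a survey of the area. Our analysis combines two standard facts: the bound on the sum of maximized likelihoods from universal coding \cite{Sht}, and the change-of-measure inequality \cite[Lemma 3.2.1]{Han}. Both are proved where they are used.

\subsection{Key Insight \& Contributions}

\noindent\textbf{A shorter proof:}
Given the variables of a wrong set, the outcomes have the law determined by its overlap with $S$. So no fitted channel is likely to explain them much better than the overlap does. The true set, on the other hand, always scores at least its likelihood under the realized $\beta$. Thus no likelihood is ever averaged over $\beta$, and the steps of the earlier proofs that undo this average disappear. We need no error exponent, no estimate for a type class and no moment bound.

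\noindent\textbf{A correction:}
Condition \eqref{eq:AAS} spends the whole tolerance $\varepsilon$ on each subset $A$ separately. For $0<\varepsilon<1$ this makes the original statement false (Proposition~\ref{prop:counter}). The repair is to take the quantile after the maximum over $A$ (Corollary~\ref{cor:eps}). For $\varepsilon=0$ the two orders agree.

Section~\ref{sec:setup} fixes the model. Section~\ref{sec:nec} gives the necessary conditions, which we include to show that the corrected theorem is sharp. Section~\ref{sec:suf} contains the new proof and does not depend on Section~\ref{sec:nec}, except for the converse half of Corollary~\ref{cor:eps}. Sections~\ref{sec:lin} and~\ref{sec:nonlin} treat examples.

\section{Problem Setup}\label{sec:setup}

\textbf{Notation.}
We write $[K]=\{1,\ldots,K\}$, and $\log$ is the natural logarithm. Sums and maxima over $A$ range over the proper subsets of $[K]$, including the empty set. Bold letters collect $T$ samples, and $(t)$ marks the $t$-th sample. We set $1/0=\infty$ and $1/\infty=0$.

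\textbf{Variables and observations.}
As in \cite{AAS}, each of the alphabets $\cX$ and $\cY$ is a countable set or a Euclidean space. We assume the following.
\begin{enumerate}[({A}1)]
\item The tuple $s=(s_1,\ldots,s_K)$ of distinct indices in $[N]$ is uniformly distributed, and $S=\{s_1,\ldots,s_K\}$.
\item The $T\times N$ matrix $\X$ has IID entries with law $Q$. The parameter $\beta$ has an arbitrary prior on a measurable space. The three objects $s$, $\X$ and $\beta$ are independent.
\item Given these three objects, the outcomes are independent, and $Y^{(t)}$ has law $P(\,\cdot\mid X^{(t)}_{s_1},\ldots,X^{(t)}_{s_K},\beta)$.
\end{enumerate}
The symmetry assumptions of \cite{AAS} serve to make the order of $S$ immaterial. Listing $S$ in random order has the same effect, and our sufficiency proof in fact holds for each fixed order.

\textbf{Decoder and probability of error.}
For a decoder $\hat S(\X,\Y)$ we write $P(E)=\Pr[\hat S\ne S]$, and $P(E\mid b)$ for the same probability given $\beta=b$. Let $P^*(E)$ be the infimum of $P(E)$ over decoders. It is attained by the maximum likelihood decoder, so our upper bounds apply to that decoder.

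\textbf{Asymptotics.}
We let $N\to\infty$ with $T=T(N)$, while $K$, $Q$, the prior and the observation model stay fixed. This is the setting of \cite[Theorem V.1]{AAS}.

\textbf{Information quantities.}
Let $P_b$ be the law of one sample $(X_1,\ldots,X_K,Y)$ given $\beta=b$ and $s=(1,\ldots,K)$. Let $R_{A,b}$ be the product of its marginals on $X_{[K]\setminus A}$ and on $(X_A,Y)$. Since the variables are independent,
\begin{equation}\label{eq:MI}
I_A(b)=I(X_{[K]\setminus A};Y\mid X_A,\beta=b)=D(P_b\,\|\,R_{A,b}).
\end{equation}
The threshold $\tau(b)\in[0,\infty]$ is given by \eqref{eq:tau}, and
\begin{equation}\label{eq:quant}
I_{A,\varepsilon}=\sup\{\alpha\ge0:\Pr[I_A(\beta)<\alpha]\le\varepsilon\}.
\end{equation}
By continuity of measure, $\Pr[I_A(\beta)<I_{A,\varepsilon}]\le\varepsilon$.

\textbf{Quantization.}
The level-$m$ quantizer of $\mathbb R^n$ has as cells the half-open dyadic cubes of side $2^{-m}$ in $[-m,m)^n$, and one more cell for the rest of the space. On a countable alphabet it keeps the first $m$ symbols and merges the others. If $I_A^{(m)}(b)$ denotes \eqref{eq:MI} for the quantized variables and outcome, then
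\begin{equation}\label{eq:conv}
\lim_{m\to\infty}I_A^{(m)}(b)=I_A(b)\qquad\text{for all $A$ and $b$.}
\end{equation}
This is a classical property of mutual information \cite{Pinsker}. The appendix recalls its short proof.

\section{Necessary Conditions for Recovery}\label{sec:nec}

Put $M_A=\binom{N-|A|}{K-|A|}$. Part (i) of the next theorem is \cite[Theorem IV.1]{AAS}. Part (ii) is a strong converse of the kind proved in \cite{TA,SC}. The argument is the standard one.

\begin{theorem}[Necessity]\label{thm:nec}
\begin{enumerate}[(i)]
\item If $2/\log(N-K+1)\le\varepsilon<1$ and $T<(1-\varepsilon)\max_A(\log M_A)/I_{A,\varepsilon}$, then every decoder has $P(E)>\varepsilon^2/2$.
\item If $c\in(0,\infty)$ and $T\le c\log N$ for all large $N$, then $\liminf_{N\to\infty}P^*(E)\ge\Pr[\tau(\beta)>c]$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:nec}
Suppose $I_A(b)<\infty$. Let $\Lambda$ be a sum of $T$ independent copies of $\log(dP_b/dR_{A,b})$ evaluated under $P_b$. For every decoder and every real $r$,
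\begin{equation}\label{eq:nec}
1-P(E\mid b)\le\min\left\{\frac{TI_A(b)+\log2}{\log M_A},\ \Pr[\Lambda>Tr]+\frac{e^{Tr}}{M_A}\right\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbb P$ be the law of $(s,\X,\Y)$ given $\beta=b$. Let $\mathbb Q$ be the law obtained by drawing each outcome instead from its conditional law given only the variables indexed by $s_A=(s_k)_{k\in A}$. Under $\mathbb Q$, given $(s_A,\X,\Y)$, the set $S$ is uniform over $M_A$ possibilities. So the event $C=\{\hat S=S\}$ has $\mathbb Q(C)\le1/M_A$.

Under $\mathbb P$, the variable $\log(d\mathbb P/d\mathbb Q)$ is distributed as $\Lambda$ and has mean $TI_A(b)$. Data processing gives $TI_A(b)\ge\mathbb P(C)\log M_A-\log2$, which is the first bound. Splitting $C$ according to whether $d\mathbb P/d\mathbb Q>e^{Tr}$ gives the second.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:nec}}
(i) Choose $A$ and $\alpha>I_{A,\varepsilon}$ with $T\alpha<(1-\varepsilon)\log M_A$. The set of $b$ with $I_A(b)<\alpha$ has probability greater than $\varepsilon$. On it, the first bound in \eqref{eq:nec} gives $P(E\mid b)>\varepsilon-\log2/\log M_A\ge\varepsilon/2$, because $M_A\ge N-K+1$.

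(ii) A decoder may ignore samples, so we can take $T=\lfloor c\log N\rfloor$. If $\tau(b)>c$, choose $A$ and $r$ with $I_A(b)<r<(K-|A|)/c$. Then $\Pr[\Lambda>Tr]\to0$ by the law of large numbers, and $e^{Tr}/M_A=O(N^{cr-(K-|A|)})\to0$. Hence $P(E\mid b)\to1$ along any sequence of decoders, and Fatou's lemma finishes the proof. \hfill\qed

\section{Sufficient Conditions for Recovery}\label{sec:suf}

We first state the result and then the two forms of it that correspond to \cite[Theorem V.1]{AAS}.

\begin{theorem}[Sufficiency]\label{thm:suf}
If $c\in(0,\infty)$ and $T\ge c\log N$ for all large $N$, then
\[
\limsup_{N\to\infty}P^*(E)\le\Pr[\tau(\beta)\ge c].
\]
\end{theorem}

\begin{corollary}[The original condition]\label{cor:orig}
Suppose \eqref{eq:AAS} holds for all large $N$, and the numbers $I_{A,\varepsilon}$ are not all infinite. Then
\begin{equation}\label{eq:orig}
\limsup_{N\to\infty}P^*(E)\le\Pr\big[I_A(\beta)<I_{A,\varepsilon}\text{ for some }A\big]\le(2^K-1)\varepsilon.
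\end{equation}
In particular, if $\varepsilon=0$ then $P^*(E)\to0$ for every fixed $K$.
\end{corollary}

\begin{corollary}[The corrected condition]\label{cor:eps}
Let $0\le\varepsilon<1$ and $0<\delta<1$. Put $\tau_\varepsilon=\inf\{c\ge0:\Pr[\tau(\beta)>c]\le\varepsilon\}$, and suppose $0<\tau_\varepsilon<\infty$. If $T\ge(1+\delta)\tau_\varepsilon\log N$ for all large $N$, then $\limsup P^*(E)\le\varepsilon$. If $T\le(1-\delta)\tau_\varepsilon\log N$ for all large $N$, then $\liminf P^*(E)>\varepsilon$.
\end{corollary}

\begin{remark}
The proviso in Corollary~\ref{cor:orig} excludes only the case in which \eqref{eq:AAS} degenerates to $T>0$; the proof in \cite{AAS} also treats the mutual information as finite. The middle term of \eqref{eq:orig} is at most $\varepsilon$ whenever the events in it are nested. This happens, for example, if every $I_A(b)$ is a nondecreasing function of the same real statistic of $b$. Applying the case $\varepsilon=0$ to a conditioned prior gives \cite[Lemma V.1]{AAS}.
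\end{remark}

The proof starts with finite alphabets. For a $K$-subset $U$ of $[N]$ and $\y\in\cY^T$, define the score
\begin{equation}\label{eq:score}
L_U(\y)=\max_W\prod_{t=1}^TW\big(y^{(t)}\mid X_U^{(t)}\big),
\end{equation}
where $W$ ranges over all stochastic matrices from $\cX^K$ to $\cY$. The score does not depend on the order in which $U$ is listed. The decoder outputs a set $U$ that maximizes $L_U(\Y)$.

\begin{lemma}\label{lem:finite}
Let $\cX$ and $\cY$ be finite, and let $T\ge c\log N$ for all large $N$, where $c\in(0,\infty)$. Then this decoder has $P(E\mid b)\to0$ for every $b$ with $\tau(b)<c$.
\end{lemma}

\begin{proof}
Condition on $\beta=b$ and on $s$, and relabel the variables so that $s=(1,\ldots,K)$. For $A\subseteq[K]$ let $p_A(\y)=\prod_tP_b(y^{(t)}\mid X_A^{(t)})$ be the conditional law of $\Y$ given $\X_A$. Put $d=|\cX|^K|\cY|$.

The product in \eqref{eq:score} depends on the data only through the counts of the $d$ possible pairs $(x,y)$. So a fixed list of at most $(T+1)^d$ matrices always contains a maximizer. For each matrix the product sums to one over $\y$, and therefore $\sum_\y L_U(\y)\le(T+1)^d$.

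Let $U\ne[K]$ and $A=U\cap[K]$. The columns in $U\setminus A$ are independent of $(\X_A,\Y)$, so $\Y$ has law $p_A$ given $\X_U$. Hence, for any real $r_A$,
\begin{equation}\label{eq:key}
\Pr\big[L_U(\Y)\ge e^{Tr_A}p_A(\Y)\,\big|\,\X_U\big]
=\sum_{\y:\ p_A(\y)\le e^{-Tr_A}L_U(\y)}p_A(\y)
\le(T+1)^de^{-Tr_A}.
\end{equation}

The true channel is one of the matrices $W$, so $L_{[K]}(\Y)\ge p_{[K]}(\Y)$. An error therefore requires $L_U(\Y)\ge p_{[K]}(\Y)$ for some $U\ne[K]$. For this $U$, either the event in \eqref{eq:key} occurs or $p_{[K]}(\Y)<e^{Tr_A}p_A(\Y)$. At most $N^{K-|A|}$ sets $U$ have overlap $A$, so
\begin{equation}\label{eq:union}
P(E\mid b)\le\sum_A\left(\Pr\left[\frac1T\log\frac{p_{[K]}(\Y)}{p_A(\Y)}<r_A\right]+(T+1)^dN^{K-|A|}e^{-Tr_A}\right).
\end{equation}
Since $\tau(b)<c$, we can choose $r_A$ with $(K-|A|)/c<r_A<I_A(b)$. The logarithm in \eqref{eq:union} is a sum of $T$ IID terms with mean $I_A(b)$, so the first term tends to zero by the law of large numbers. The second tends to zero because $N\le e^{T/c}$ and $T\to\infty$.
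\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:suf}}
Quantize all variables and outcomes at level $m$. Given $(s,\beta)$, the samples remain IID, and in each sample the irrelevant variables remain independent of the relevant ones and the outcome. So the quantized data satisfy (A1)--(A3) with finite alphabets. Let $\tau_m$ be their threshold \eqref{eq:tau}. Running the decoder of Lemma~\ref{lem:finite} on these data, and averaging over $\beta$ by dominated convergence, gives
\[
\limsup_{N\to\infty}P^*(E)\le\Pr[\tau_m(\beta)\ge c]\qquad\text{for every $m$.}
\]
By \eqref{eq:conv}, each $b$ with $\tau(b)<c$ has $\tau_m(b)<c$ for all large $m$. Letting $m\to\infty$ and using dominated convergence again proves the theorem. \hfill\qed

\subsubsection*{Proof of Corollaries~\ref{cor:orig} and~\ref{cor:eps}}
Let $c_\varepsilon=\max_A(K-|A|)/I_{A,\varepsilon}$. It is positive by the proviso, and finite because \eqref{eq:AAS} holds. Since $\log\binom{N-K}{i}\sim i\log N$, condition \eqref{eq:AAS} gives $T\ge c\log N$ for all large $N$, with $c=(1+\delta/2)c_\varepsilon$. If $\tau(\beta)\ge c>c_\varepsilon$, then $I_A(\beta)<I_{A,\varepsilon}$ for some $A$. Each of these $2^K-1$ events has probability at most $\varepsilon$, so Theorem~\ref{thm:suf} gives \eqref{eq:orig}.

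Corollary~\ref{cor:eps} follows from Theorem~\ref{thm:suf} and Theorem~\ref{thm:nec}(ii), because $\Pr[\tau(\beta)>\tau_\varepsilon]\le\varepsilon<\Pr[\tau(\beta)>(1-\delta)\tau_\varepsilon]$. \hfill\qed

\subsection{Discussion}

\noindent\textbf{Assumptions that are not needed.}
The proof in \cite{AAS} assumes a finite R\'enyi entropy for $\beta$ and, for continuous alphabets, bounded continuous densities. Neither appears above. The decoder uses neither the prior nor the observation model. These enter only through the quantization level needed for a given accuracy.

\noindent\textbf{Models with scaling.}
The factor $(T+1)^d$ is harmless because $K$ and the quantizer stay fixed as $N$ grows. Our argument does not replace the separate results for growing $K$ in \cite[Theorems V.2 and V.3]{AAS} and \cite{SC}.

\section{Applications with Linear Observations}\label{sec:lin}

Let $Y=\sum_{k=1}^K\beta_kX_{s_k}+Z$, where the variables and the noise $Z$ are independent standard Gaussians. Then
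\begin{equation}\label{eq:lin}
I_A(b)=\frac12\log\Big(1+\sum_{k\in[K]\setminus A}b_k^2\Big),
\end{equation}
and Theorem~\ref{thm:suf} gives the outage bound of \cite{JKR} for any prior, bounded or not. This model also shows that the right side of \eqref{eq:orig} cannot be replaced by $\varepsilon$.

\begin{proposition}\label{prop:counter}
Fix $0<\varepsilon<1$ and $K\ge2$. Let the $\beta_k$ be independent, equal to $(2K)^{-1/2}$ with probability $\varepsilon$ and to $1$ otherwise. Then $T=\lceil3K\log N\rceil$ satisfies \eqref{eq:AAS} with $\delta=0.03$, but
\[
\liminf_{N\to\infty}P^*(E)\ge1-(1-\varepsilon)^K>\varepsilon .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:lin}, $I_A(\beta)\ge\frac12\log2$ unless all coefficients outside $A$ take the small value, which has probability at most $\varepsilon$. So $I_{A,\varepsilon}\ge\frac12\log2$ for every $A$. The right side of \eqref{eq:AAS} is then at most $(2.06/\log2)K\log N<3K\log N$.

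With probability $1-(1-\varepsilon)^K$, some $\beta_k$ takes the small value. Then $A=[K]\setminus\{k\}$ has $I_A(\beta)\le1/(4K)$, so $\tau(\beta)\ge4K$. Apply Theorem~\ref{thm:nec}(ii) with $c=3.5K$.
\end{proof}

\begin{remark}
This example meets the assumptions of \cite{AAS}. The prior is permutation invariant, its R\'enyi entropy is at most $K\log2$, and the densities are bounded and continuous. The outer limit $K\to\infty$ does not help, since the lower bound tends to one. The gap in the original proof is that it discards the exceptional values of $\beta$ for one subset $A$, and then treats the remaining values as good for every subset.
\end{remark}

\section{Applications with Nonlinear Observations}\label{sec:nonlin}

Consider group testing with Bernoulli variables satisfying $Q(0)^K=1/2$. The outcome is the Boolean OR of the relevant variables, flipped with an unknown probability $\beta$. Then $I_\emptyset(b)=\log2-h(b)$, where $h$ is the binary entropy function.

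By symmetry, $I_A(b)=f(K-|A|)$ for a function $f$ with $f(0)=0$. The chain rule gives $f(i)-f(i-1)=I(X_1;Y,X_{i+1},\ldots,X_K\mid\beta=b)$, which is nonincreasing in $i$. So $i/f(i)$ is largest at $i=K$, and
\[
\tau(b)=\frac{K}{\log2-h(b)}.
\]
This is the familiar threshold for a known noise level \cite{Mal78,SC}. By Lemma~\ref{lem:finite}, the single decoder \eqref{eq:score} attains it for every $b\ne1/2$.

\section{Conclusions}

For fixed sparsity, the sufficiency theorem of \cite{AAS} follows from inequality \eqref{eq:key}, the law of large numbers and quantization. Its vanishing-error case holds as stated, under fewer assumptions. For a positive tolerance $\varepsilon$, the sharp sample complexity is $\log N$ times the upper $\varepsilon$-quantile of $\tau(\beta)$.

\appendix[Proof of \eqref{eq:conv}]

Write $P=P_b$ and $R=R_{A,b}$. Let $\mathcal F_m$ be the finite $\sigma$-field on $\cX^K\times\cY$ generated by the level-$m$ quantizers. These $\sigma$-fields increase and generate the Borel sets. The restriction of $R$ to $\mathcal F_m$ is the product of the quantized marginals, so $I_A^{(m)}(b)$ is the divergence between the restrictions of $P$ and $R$.

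Let $u$ and $v$ be the densities of $P$ and $R$ with respect to $\mu=(P+R)/2$, and let $u_m$ and $v_m$ be their conditional expectations given $\mathcal F_m$ under $\mu$. Put $\varphi(u,v)=u\log(u/v)-u+v$, with $\varphi(0,v)=v$ and $\varphi(u,0)=\infty$ for $u>0$. This function is nonnegative, convex and lower semicontinuous, and
\[
I_A(b)=\int\varphi(u,v)\,d\mu,\qquad I_A^{(m)}(b)=\int\varphi(u_m,v_m)\,d\mu .
\]
Jensen's inequality gives $I_A^{(m)}(b)\le I_A(b)$. By martingale convergence, $(u_m,v_m)\to(u,v)$ almost everywhere, so Fatou's lemma gives $\liminf_mI_A^{(m)}(b)\ge I_A(b)$. As a limit of measurable functions, $I_A$ is also measurable in $b$. \hfill\qed

\begin{thebibliography}{99}

\bibitem{AAS} C.~Aksoylar, G.~Atia, and V.~Saligrama, ``Sparse signal processing with linear and nonlinear observations: A unified Shannon-theoretic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~2, 2017. arXiv:1304.0682.

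\bibitem{JKR} Y.~Jin, Y.-H.~Kim, and B.~D.~Rao, ``Support recovery of sparse signals,'' arXiv:1003.0888, 2010.

\bibitem{Mal78} M.~B.~Malyutov, ``The separating property of random matrices,'' \emph{Math. Notes}, vol.~23, no.~1, 1978.

\bibitem{AS} G.~Atia and V.~Saligrama, ``Boolean compressed sensing and noisy group testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~3, 2012.

\bibitem{SC} J.~Scarlett and V.~Cevher, ``Limits on support recovery with probabilistic models: An information-theoretic framework,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~1, 2017. arXiv:1501.07440.

\bibitem{HY} T.~S.~Han and H.~Yagi, ``Information-spectrum methods for multiple-access channels---Part I: $\varepsilon$-capacity regions in the mixed Gaussian case,'' arXiv:2609.18352, 2026.

\bibitem{Goppa} V.~D.~Goppa, ``Nonprobabilistic mutual information without memory,'' \emph{Probl. Control Inf. Theory}, vol.~4, 1975.

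\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{MS} M.~B.~Malyutov and H.~Sadaka, ``Maximization of ESI. Jaynes principle in testing significant inputs of linear model,'' \emph{Random Oper. Stoch. Equ.}, vol.~6, 1998.

\bibitem{Mal13} M.~Malyutov, ``Search for sparse active inputs: A review,'' in \emph{Information Theory, Combinatorics, and Search Theory}. Springer, 2013.

\bibitem{Sht} Yu.~M.~Shtarkov, ``Universal sequential coding of single messages,'' \emph{Probl. Inf. Transm.}, vol.~23, no.~3, 1987.

\bibitem{Han} T.~S.~Han, \emph{Information-Spectrum Methods in Information Theory}. Springer, 2003.

\bibitem{Pinsker} M.~S.~Pinsker, \emph{Information and Information Stability of Random Variables and Processes}. Holden-Day, 1964.

\bibitem{TA} V.~Y.~F.~Tan and G.~Atia, ``Strong impossibility results for sparse signal processing,'' \emph{IEEE Signal Process. Lett.}, vol.~21, no.~3, 2014.

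\end{thebibliography}

\end{document}
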